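\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Gnh}{G_{n,1/2}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\bfj}{\mathbf{j}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{A short proof of the gap between the chromatic and the cochromatic number of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cochromatic number $\zeta(G)$ is the smallest number of cliques and independent sets that partition the vertices of a graph $G$. Erd\H{o}s and Gimbel asked whether, for $G\sim\Gnh$, it falls below the chromatic number $\chi(G)$ by an amount tending to infinity. Heckel obtained a gap of $n^{1-\epsilon}$ for about 95\% of all $n$, and Petkov a gap of $\Omega(n/\log^3 n)$ for all $n$.

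We give a short, self-contained proof of the bound $\Omega(n/\log^3 n)$ for all $n$. The same argument yields a matching upper bound, as conjectured by Heckel.
\end{abstract}

\section{Introduction}

Call a set of vertices in a graph $G$ \emph{homogeneous} if it is a clique or an independent set. A \emph{cocolouring} is a partition of the vertex set into homogeneous sets, and the \emph{cochromatic number} $\zeta(G)$ is the smallest number of parts in a cocolouring. Every colouring is a cocolouring, so $\zeta(G)\le\chi(G)$.

For $G\sim\Gnh$, Bollob\'as's theorem \cite{bollobas} and the first moment bound on homogeneous sets show that both numbers are $(1+o(1))n/(2\log_2 n)$ whp.\footnote{\emph{With high probability}, that is, with probability tending to $1$ as $n\to\infty$.} Erd\H{o}s and Gimbel \cite{erdosgimbel} asked whether their difference nevertheless tends to infinity whp. Heckel \cite{heckelquestion} and Steiner \cite{steiner} independently related this question to the non-concentration of $\chi(G)$. Heckel \cite{heckel} then answered it for about 95\% of all $n$. With
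\[
\alpha=\lfloor 2\log_2 n-2\log_2\log_2 n+2\log_2(e/2)+1\rfloor
\quad\text{and}\quad
\mu_\alpha=\binom n\alpha 2^{-\binom\alpha2},
\]
her theorem states that for fixed $\epsilon>0$,
\begin{equation}\label{eq:heckel}
\text{if}\quad n^{0.05+\epsilon}\le\mu_\alpha\le n^{1-\epsilon},\quad\text{then whp}\quad \chi(G)-\zeta(G)\ge n^{1-\epsilon}.
\end{equation}
The proof rests on the second moment analysis of tame colourings by Heckel and Panagiotou \cite{tame}, and on estimates of Heckel and Riordan \cite{HR}. Heckel also conjectured that the difference is $\Theta(n/\log^3 n)$ for all $n$. Recently Petkov \cite{petkov} proved the lower bound in this conjecture, in the form $\chi(G)-\zeta(G)\ge 0.063\,n/\ln^3 n$ whp.

In this paper we give a short proof of the following.

\begin{theorem}\label{thm:main}
Let $G\sim\Gnh$. Then, whp,
\[
\chi(G)-\zeta(G)\ge \frac{n}{30\log_2^3 n}.
\]
\end{theorem}

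There is no condition on $n$, and the right-hand side eventually exceeds $n^{1-\epsilon}$, so Theorem~\ref{thm:main} contains \eqref{eq:heckel}. It also recovers Petkov's bound with a smaller constant. We use no earlier result on random graphs. The only tools are Stirling's formula, the first and second moment methods, and the bounded differences inequality.

The outline of the proof is that of \cite{heckel}. Allowing cliques multiplies the expected number of partitions into $k$ parts by $2^k$. The second moment method then gives a cocolouring with not too small a probability, and a concentration argument due to Frieze \cite{frieze} raises this probability to $1-o(1)$. From Petkov \cite{petkov} we take the idea of allowing only a few consecutive class sizes and paying for this restriction out of the factor $2^k$. From Heckel and Panagiotou \cite{tame} we take the idea of counting only partitions with an extra property which limits how two of them can overlap.

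Most of the work in \cite{tame} and \cite{petkov} goes into optimising the class sizes and classifying the overlaps of two partitions. We avoid this work as follows.
\begin{itemize}
\item We use an explicit choice of three class sizes, so there is no optimisation problem. A single estimate then covers any number of shared classes (Lemma~\ref{lem:sub}).
\item We require each vertex to have many neighbours and many non-neighbours in every class other than its own. This is cheap, and it rules out all very large intersections of unequal classes (Lemma~\ref{lem:B}).
\item We bound the effect of all remaining intersections at once, by building the second partition one vertex at a time (Lemma~\ref{lem:pairs}).
\end{itemize}

Notation and two preliminary lemmas are in \S\ref{sec:setup}. In \S\ref{sec:proof} we deduce Theorem~\ref{thm:main} from Proposition~\ref{prop:main}, which is proved in \S\ref{sec:prop}. In \S\ref{sec:discussion} we show that the same argument gives the upper bound in Heckel's conjecture.

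\section{Setup and notation}\label{sec:setup}

Throughout, $G\sim\Gnh$ has vertex set $[n]$, we write $L=\log_2 n$, and $n$ is sufficiently large. Partitions are unordered and have non-empty parts.

\subsection{Profiles and counts of cocolourings}

A partition has \emph{profile} $\bfj=(j_u)_{u}$ if it has $j_u$ parts of size $u$ for each $u$. A set of $m=\sum_u uj_u$ vertices has $m!/\prod_u (u!^{j_u}j_u!)$ such partitions, and a set of size $u\ge2$ is homogeneous with probability $2\cdot2^{-\binom u2}$. So if $j_1=0$, the expected number of cocolourings with profile $\bfj$ of a given $m$-set is
\begin{equation}\label{eq:M}
M(\bfj)=m!\prod_u\frac{(2/d_u)^{j_u}}{j_u!},\qquad\text{where}\quad d_u=u!\,2^{\binom u2}.
\end{equation}

As in \cite{petkov}, we expand $d_u$ around a reference size. For an integer $a\ge2$ let $b_a=a2^{a-1/2}$. Since $\binom{a+i}2=\binom a2+i(a-\frac12)+\frac{i^2}2$ and $(a+i)!\ge a!\,a^i$, we have
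\begin{equation}\label{eq:d}
d_{a+i}\ge d_a\,b_a^{\,i}\,2^{i^2/2}\qquad\text{for all integers } i>-a.
\end{equation}
For $|i|\le1$, the two sides differ by a factor of at most $1+1/a$. If $x$ parts of sizes $a+i_1,\dots,a+i_x$ partition $[n]$, then $\sum_r i_r=n-ax$, so the product of the factors $d_ab_a^{\,i_r}$ does not depend on the individual sizes. We therefore compare all first moments with
\[
F_a(x)=\frac{n!}{x!}\,d_a^{-x}\,b_a^{\,ax-n}.
\]

\subsection{Technical lemmas}

The first lemma chooses the number of colours.

\begin{lemma}\label{lem:k}
Fix $C>0$. There are integers $k\sim n/(2L)$ and $a,a'\sim2L$ such that
\begin{enumerate}
\item[(a)] $|a-n/k|\le\frac12$ and $C^kF_a(k)\ge1$, and
\item[(b)] $F_{a'}(k-1+h)\le C^{-(k-1)}\,2^{(2+o(1))hL^2}$, uniformly for integers $h$ with $|h|\le k/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a(x)=\lfloor n/x+\frac12\rfloor$. For integers $x\in[n/(3L),n/L]$ we have $\log_2 n!=nL+O(n)$ and $x\log_2d_{a(x)}=n^2/(2x)+O(n\log L)$. The other factors of $C^xF_{a(x)}(x)$ are $2^{O(n)}$, so
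\[
\log_2\big(C^xF_{a(x)}(x)\big)=n\Big(L-\frac n{2x}\Big)+O(n\log L).
\]
Hence there is a least $x=k$ in this range for which the left-hand side is non-negative, and $k\sim n/(2L)$. Put $a=a(k)$ and $a'=a(k-1)$. Then (a) holds, and $C^{k-1}F_{a'}(k-1)<1$ by minimality. Part (b) follows because, uniformly for $1\le x<n$,
\[
\frac{F_{a'}(x+1)}{F_{a'}(x)}=\frac{(a')^{a'}\,2^{(a')^2/2}}{(x+1)\,a'!}=2^{(2+o(1))L^2}.\qedhere
\]
\end{proof}

The second is the bounded differences inequality.

\begin{lemma}[McDiarmid \cite{mcdiarmid}]\label{lem:bd}
Let $Y$ be a function of $N$ independent random variables which changes by at most $1$ when any one of them is changed. Then for $t>0$, each of $\Pb(Y\ge\E Y+t)$ and $\Pb(Y\le \E Y-t)$ is at most $\exp(-2t^2/N)$.
\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof strategy}

We will see that the expected number of colourings with $x$ colours is at most $3.1^xF_a(x)$, while cocolourings with three class sizes already achieve $3.5^xF_a(x)$ when $a$ is the integer nearest to $n/x$. Accordingly, take $k,a,a'$ from Lemma~\ref{lem:k} with $C=3.5$, and set
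\[
h=\Big\lfloor\frac n{25L^3}\Big\rfloor,\qquad k_\chi=k-1+h,\qquad k_\zeta=k+2n^{0.99}.
\]
The theorem follows from three statements:
\begin{enumerate}
\item[(A)] $k_\chi-k_\zeta\ge n/(30L^3)$;
\item[(B)] whp $\chi(G)>k_\chi$;
\item[(C)] whp $\zeta(G)\le k_\zeta$.
\end{enumerate}
Statement (A) is immediate for large $n$.

\subsection{The lower bound on $\chi(\Gnh)$}

We apply the first moment method to all colourings, an approach that goes back to Panagiotou and Steger \cite{PS}. If $\chi(G)\le x\le n$, then by splitting classes we can partition $[n]$ into exactly $x$ independent sets. By \eqref{eq:d}, the expected number of such partitions is
\[
\frac{n!}{x!}\sum_{\substack{u_1,\dots,u_x\ge1\\u_1+\dots+u_x=n}}\ \prod_{r=1}^x\frac1{d_{u_r}}
\le F_{a'}(x)\Big(\sum_{i\in\mathbb Z}2^{-i^2/2}\Big)^x.
\]
Using $i^2/2\ge2i-2$ for $i\ge 2$, the last sum is at most $1+\sqrt2+\frac23<3.1$. Thus
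\begin{equation}\label{eq:first}
\Pb(\chi(G)\le x)\le3.1^xF_{a'}(x).
\end{equation}
As $\log_2(3.5/3.1)>0.17$, Lemma~\ref{lem:k}(b) now gives
\[
\Pb(\chi(G)\le k_\chi)\le(3.1/3.5)^{k-1}\,2^{(2+o(1))hL^2}\le2^{(-0.085+0.08+o(1))n/L}\to0,
\]
which proves (B).

\subsection{The upper bound on $\zeta(\Gnh)$}\label{sec:upper}

The second moment method will give the following.

\begin{proposition}\label{prop:main}
Let $k\sim n/(2L)$ and $a$ be integers with $|a-n/k|\le\frac12$ and $3.5^kF_a(k)\ge1$. Then
\[
\Pb(\zeta(G)\le k)\ge\exp(-n^{0.98}).
\]
\end{proposition}

To deduce (C), regard $\zeta(G)$ as a function of $n$ independent variables, the $v$-th of which lists the edges from $v$ to smaller vertices. Since $\zeta(G-v)\le\zeta(G)\le\zeta(G-v)+1$, changing one variable changes $\zeta(G)$ by at most $1$. By Lemma~\ref{lem:bd}, a deviation of $n^{0.99}$ from the mean in a given direction has probability at most $\exp(-2n^{0.98})$. Comparing the lower tail with Proposition~\ref{prop:main} gives $\E\zeta(G)\le k+n^{0.99}$. The upper tail then gives $\zeta(G)\le k+2n^{0.99}$ whp, which is (C).

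\section{Proof of Proposition~\ref{prop:main}}\label{sec:prop}

Note that $a\sim 2L$. In this section, $u$ ranges over $\{a-1,a,a+1\}$.

\subsection{The profile $\bfk$}

Choose an integer $s\equiv n-ak\pmod 2$ with $|s-2k/3|\le1$, and define $\bfk=(k_u)_u$ by
\[
k_a=k-s,\qquad k_{a+1}=\frac{s+(n-ak)}2,\qquad k_{a-1}=\frac{s-(n-ak)}2.
\]
Then $\sum_uk_u=k$ and $\sum_uuk_u=n$. Since $|n-ak|\le k/2$, every $k_u$ is at least $k/12-1/2$. Let $\Pi$ be the set of partitions of $[n]$ with profile $\bfk$.

By \eqref{eq:M} and the remark after \eqref{eq:d},
\[
M(\bfk)\ge F_a(k)\cdot2^k\binom ks\binom s{k_{a+1}}2^{-s/2}(1+1/a)^{-k}.
\]
Stirling's formula gives $\binom ks=3^k2^{-2k/3+o(k)}$. With $i=\lceil k/12-1/2\rceil$ we have $i\le k_{a+1}\le s-i$, so $\binom s{k_{a+1}}\ge\binom si\ge(s/i)^i=2^{k/4+o(k)}$. As $s/2=k/3+O(1)$ and $3\cdot2^{1/4}>3.5$, we obtain
\begin{equation}\label{eq:Mk}
M(\bfk)\ge\big(3\cdot2^{1/4}+o(1)\big)^kF_a(k)\ge3.5^kF_a(k)\ge1.
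\end{equation}

For a set $J$ of parts of a partition $\pi\in\Pi$, write $M(J)=M(\bfj)$, where $\bfj$ is the profile of $J$. In particular $M(\emptyset)=1$. In the second moment, $J$ will consist of the parts that $\pi$ does not share with a second partition.

\begin{lemma}\label{lem:sub}
For every $\pi\in\Pi$,
\[
\sum_{J\subseteq\pi}M(J)\le M(\bfk)\exp(n^{0.8}).
\]
\end{lemma}

\begin{proof}
Let $J$ have profile $(j_u)_u$, with $j$ parts and $m$ vertices, and let $j^*=\min(j,k-j)$. All error terms below are uniform in $J$, and terms with a factor $m=0$ or $j_u=0$ are read as $0$. Put
\[
c_u=u\ln\frac ne+\ln\frac{2e}{k_ud_u}.
\]
Applying $\ln x!=x\ln(x/e)+O(\ln n)$, valid for $0\le x\le n$, to \eqref{eq:M} gives
\begin{equation}\label{eq:three}
\ln M(J)=m\ln\frac mn+\sum_uj_uc_u+\sum_uj_u\ln\frac{k_u}{j_u}+O(\ln n).
\end{equation}
We bound the three terms in turn.

By concavity, $-x\ln x\ge(\ln 2)\min(x,1-x)$ on $[0,1]$. Since $\min(m,n-m)\ge(a-1)j^*$,
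\[
m\ln\frac mn\le-(\ln 2)(a-1)j^*=-(2+o(1))j^*\ln n.
\]

Let $\bar c=\frac1k\sum_uk_uc_u$. Taking $J=\pi$ in \eqref{eq:three} shows that $k\bar c=\ln M(\bfk)+O(\ln n)$. As $M(\bfk)\ge1$, it follows that $j\bar c\le\ln M(\bfk)+O(\ln n)$. All $k_u$ have the same order, and $d_{u+1}/d_u=(u+1)2^u=n^{2+o(1)}$, so $c_u-c_{u+1}=(1+o(1))\ln n$ for $u\in\{a-1,a\}$. The average part size is $n/k$, and therefore
\[
|c_u-\bar c|=|n/k-u|\ln n+o(\ln n)\le\big(\tfrac32+o(1)\big)\ln n.
\]
Since $\sum_uj_u(c_u-\bar c)=-\sum_u(k_u-j_u)(c_u-\bar c)$, we may estimate whichever side involves fewer parts, and get
\[
\sum_uj_uc_u\le\ln M(\bfk)+\big(\tfrac32+o(1)\big)j^*\ln n+O(\ln n).
\]

Finally, $\prod_u(k_u/j_u)^{j_u}\le\prod_u\binom{k_u}{j_u}\le\binom kj$.

Together these bounds give $M(J)\le n^{O(1)}M(\bfk)\binom kjn^{-0.4j^*}$. There are $\binom kj$ sets $J$ with $j$ parts, so by the symmetry between $j$ and $k-j$,
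\[
\sum_{J\subseteq\pi}\frac{M(J)}{M(\bfk)}\le n^{O(1)}\sum_{j=0}^k\binom kj^2n^{-0.4j}\le n^{O(1)}\big(1+n^{-0.2}\big)^{2k}\le\exp(n^{0.8}).\qedhere
\]
\end{proof}

\subsection{The random variable $Z$ and relevant pairs}

For $\pi\in\Pi$, consider the following events.
\begin{itemize}
\item[$A_\pi$:] $\pi$ is a cocolouring.
\item[$B_\pi$:] For every part $S\in\pi$, every vertex outside $S$ has at least $a/20$ neighbours and at least $a/20$ non-neighbours in $S$.
\end{itemize}
Let $Z$ be the number of $\pi\in\Pi$ for which $A_\pi\cap B_\pi$ holds. Call a pair $(\pi,\pi')\in\Pi^2$ \emph{relevant} if $|S\cap S'|\le1.92L$ whenever $S\in\pi$, $S'\in\pi'$ and $S\ne S'$.

\begin{lemma}\label{lem:B}
We have $\E Z\ge M(\bfk)\exp(-n^{0.9})$. Moreover, if $\pi$ and $\pi'$ are both counted by $Z$, then $(\pi,\pi')$ is relevant.
\end{lemma}

\begin{proof}
The number of neighbours that a vertex $v\notin S$ has in a part $S$ is binomial with parameters $|S|\sim a$ and $\frac12$. By Lemma~\ref{lem:bd}, the condition in $B_\pi$ fails for $v$ and $S$ with probability at most
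\[
2\exp\big(-(2\cdot0.45^2+o(1))a\big)=n^{-0.81/\ln2+o(1)}\le n^{-1.16}.
\]
So for two given parts, the probability that it fails for some vertex of one of them with respect to the other is at most $2(a+1)n^{-1.16}\le n^{-1.1}$. This event depends only on the edges between the two parts. These events are therefore independent of each other and of $A_\pi$, and
\[
\Pb(B_\pi\mid A_\pi)\ge(1-n^{-1.1})^{\binom k2}\ge\exp(-n^{0.9}).
\]
Summing over $\pi$ gives the first claim.

For the second, let $S\in\pi$ and $S'\in\pi'$ be distinct. By symmetry we may assume that there is a vertex $v\in S'\setminus S$. As $S'$ is homogeneous, $v$ is adjacent to all of $S\cap S'$ or to none of it. Now $B_\pi$ implies $|S\setminus S'|\ge a/20$, so $|S\cap S'|\le a+1-a/20=(1.9+o(1))L$.
\end{proof}

\subsection{Bounding the second moment}

Once the shared parts are removed, the two partitions in a relevant pair are close enough to independent on average.

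\begin{lemma}\label{lem:pairs}
Fix $\pi\in\Pi$ and $J\subseteq\pi$. Summing over all $\pi'$ such that $(\pi,\pi')$ is relevant and $\pi\setminus\pi'=J$, we have
\[
\sum_{\pi'}\Pb(A_{\pi'}\mid A_\pi)\le M(J)\exp(n^{0.97}).
\]
\end{lemma}

\begin{proof}
Let $W$ be the union of the parts in $J$, let $m=|W|$, and let $\mathcal P$ be the set of partitions of $W$ with the same profile as $J$. Each member of $\mathcal P$ is a cocolouring of $G[W]$ with probability $p=M(J)/|\mathcal P|$. For $\rho\in\mathcal P$, call a vertex $v\in W$ a \emph{repeat} if some smaller vertex lies in the same part as $v$ both in $J$ and in $\rho$. Let $R(\rho)$ be the number of repeats.

Each $\pi'$ in the sum is determined by $\rho=\pi'\setminus\pi\in\mathcal P$. Let $g$ be the number of vertex pairs that lie inside a part of $J$ and inside a part of $\rho$. Reveal all pairs inside the parts of $\pi$, which determines $A_\pi$. There are $2^{|J|}$ ways to declare each part of $\rho$ a clique or an independent set. Each declaration prescribes all pairs inside the parts of $\rho$, and only $g$ of these have been revealed. Hence $\Pb(A_{\pi'}\mid A_\pi)\le2^gp$.

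If a part of $J$ and a part of $\rho$ meet in $r\ge1$ vertices, then $r\le1.92L$ by relevance. This intersection contains $r-1$ repeats and contributes $\binom r2\le0.96L(r-1)$ to $g$. So $2^g\le\lambda^{R(\rho)}$, where $\lambda=n^{0.96}$, and
\begin{equation}\label{eq:avg}
\sum_{\pi'}\Pb(A_{\pi'}\mid A_\pi)\le M(J)\cdot\frac1{|\mathcal P|}\sum_{\rho\in\mathcal P}\lambda^{R(\rho)}.
\end{equation}

To generate a uniformly random $\rho\in\mathcal P$, take $m$ slots, grouped into boxes with the sizes of the parts in $J$. Go through the vertices of $W$ in increasing order, placing each in a uniformly random empty slot. Suppose that $y$ slots are empty when we reach $v$. At most $a$ earlier vertices share a part of $J$ with $v$, and the box of each of them has at most $a$ empty slots. So, whatever has happened before, $v$ is a repeat with probability at most $a^2/y$. By successive conditioning, the average in \eqref{eq:avg} is at most
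\[
\prod_{y=1}^m\Big(1+\frac{\lambda a^2}y\Big)\le\exp\big(\lambda a^2(1+\ln n)\big)\le\exp(n^{0.97}).\qedhere
\]
\end{proof}

\subsection{Completing the proof}

By Lemma~\ref{lem:B}, only relevant pairs contribute to $\E Z^2$. Dropping the events $B_\pi$ and $B_{\pi'}$ from these terms, and applying Lemmas~\ref{lem:pairs} and~\ref{lem:sub}, we obtain
\[
\E Z^2\le\sum_{\pi\in\Pi}\Pb(A_\pi)\sum_{J\subseteq\pi}M(J)\exp(n^{0.97})\le M(\bfk)^2\exp(n^{0.97}+n^{0.8}).
\]
The Cauchy--Schwarz inequality and the bound on $\E Z$ from Lemma~\ref{lem:B} now give
\[
\Pb(\zeta(G)\le k)\ge\Pb(Z>0)\ge\frac{(\E Z)^2}{\E Z^2}\ge\exp\big(-2n^{0.9}-n^{0.97}-n^{0.8}\big)\ge\exp(-n^{0.98}).
\]
This proves Proposition~\ref{prop:main}, and with it Theorem~\ref{thm:main}.\qed

\section{Discussion}\label{sec:discussion}

The second moment argument works equally well for colourings, and the first moment argument for cocolourings. Exchanging their roles gives an upper bound, for which we know of no earlier proof. Together with Theorem~\ref{thm:main}, it confirms the conjecture from \cite{heckel} that $\chi(G)-\zeta(G)=\Theta(n/\log^3n)$ whp.

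\begin{theorem}\label{thm:upper}
Let $G\sim\Gnh$. Then, whp, $\chi(G)-\zeta(G)\le n/\log_2^3n$.
\end{theorem}

\begin{proof}
Take $k,a,a'$ from Lemma~\ref{lem:k} with $C=1.75$. Repeat \S\ref{sec:prop} with $A_\pi$ the event that $\pi$ is a colouring, and with $1/d_u$ in place of $2/d_u$ in \eqref{eq:M}. There are three changes. The quantity $M(\bfk)$ is divided by $2^k$, so \eqref{eq:Mk} becomes $M(\bfk)\ge1.75^kF_a(k)\ge1$. In Lemma~\ref{lem:sub}, every $c_u$ decreases by $\ln2$, which leaves the differences $c_u-\bar c$ unchanged. In Lemma~\ref{lem:pairs}, there is one declaration instead of $2^{|J|}$, and again $\Pb(A_{\pi'}\mid A_\pi)\le2^gp$. Hence $\Pb(\chi(G)\le k)\ge\exp(-n^{0.98})$. As $\chi(G-v)\le\chi(G)\le\chi(G-v)+1$, the argument of \S\ref{sec:upper} shows that $\chi(G)\le k+2n^{0.99}$ whp.

A set is at most twice as likely to be homogeneous as to be independent, so the proof of \eqref{eq:first} gives $\Pb(\zeta(G)\le x)\le6.2^xF_{a'}(x)$. Let $h=\lceil n/(2L^3)\rceil$. Since $6.2/1.75<2^{1.9}$, Lemma~\ref{lem:k}(b) yields
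\[
\Pb(\zeta(G)\le k-1-h)\le(6.2/1.75)^{k-1}\,2^{-(2+o(1))hL^2}\le2^{(0.95-1+o(1))n/L}\to0.
\]
So whp $\chi(G)-\zeta(G)\le h+2n^{0.99}\le n/L^3$.
\end{proof}

We have not tried to optimise the constants in Theorems~\ref{thm:main} and~\ref{thm:upper}. Our method does not decide whether $(\chi(G)-\zeta(G))\log_2^3n/n$ converges in probability, because both the restriction to three class sizes and the bound \eqref{eq:first} can lose a constant factor per class.

\end{document}
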